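\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\mfa}{\mathfrak{A}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\vx}{\vec{x}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hT}{\widehat{\Theta}}
\newcommand{\hX}{\widehat{\Xi}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Equivalence of Phase Space Conditions\\ in Physical Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compactness condition of Haag and Swieca is shown to be equivalent to that of Fredenhagen and Hertel in every local quantum field theory in three or more space dimensions. In the same generality, Buchholz--Wichmann nuclearity implies the sharpened nuclearity condition of Buchholz and Porrmann. Both results extend to charged sectors. They rest on a universal inequality, which bounds the matrix elements of a local operator between states of bounded energy by the low-energy part of the vector it creates from the vacuum.
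\end{abstract}

\section{Introduction}

There are two ways of saying that a quantum field theory has few degrees of freedom in a bounded region of phase space. Haag and Swieca \cite{HS}, and later Buchholz and Wichmann \cite{BW}, apply local operators to the vacuum and then cut off the energy. Fredenhagen and Hertel, and later Buchholz and Porrmann \cite{BP}, take all states of bounded energy and restrict them to a local algebra. Conditions of the first kind lead to the split property and to thermal equilibrium states \cite{BW,BDF,BJ}. Conditions of the second kind are used in the study of particle weights, pointlike fields and the vacuum structure \cite{Po,Bos,Dy1}. They imply their counterparts of the first kind, but the converse fails for the massless free field in two space dimensions \cite{BP}. Whether it holds in physical spacetime has, to our knowledge, remained open. The stronger conditions have been checked by computation in free theories \cite{BP,Dy1,Dy2}, and in general arguments they are postulated separately. The purpose of this Letter is to prove the converse.

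We first fix the framework \cite{Haag}. Let $\mco\mapsto\mfa(\mco)$ be an isotonous, local net of von Neumann algebras, indexed by the double cones in $\real^{s+1}$ and acting irreducibly on a Hilbert space $\hil$. The translations are implemented by a strongly continuous unitary group $U$, with spectrum in the closed forward lightcone, which leaves a unit vector $\Omega$ invariant. We write $A(x)=U(x)AU(x)^*$ and $\omega_0=(\Omega|\,\cdot\,\Omega)$. The Hamiltonian is $H$, and $P_E$ is its spectral projection for $[0,E]$. We do not assume Lorentz covariance, duality or a mass gap.

A map between Banach spaces is $p$-nuclear, $0<p\leq1$, if it is a sum of rank-one maps $\Pi_n$ with $\sum_n\|\Pi_n\|^p<\infty$. For $p=1$ it is called nuclear. The maps of interest are defined on $\mfa(\mco)$ by
\begin{align}
\Theta_E(A)&=P_EA\Omega, & \hT_\beta(A)&=e^{-\beta H}A\Omega,\\
\Xi_E(A)&=P_EAP_E, & \hX_\beta(A)&=e^{-\beta H}Ae^{-\beta H}.
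\end{align}
Each of the following conditions is required for all $\mco$, $E\geq0$ and $\beta>0$.
\begin{enumerate}
\item[] {\bf Condition} $C$. The maps $\Theta_E$ are compact.
\item[] {\bf Condition} $N_1$. The maps $\hT_\beta$ are nuclear.
\item[] {\bf Condition} $N$. The maps $\Theta_E$ are $p$-nuclear for all $0<p\leq1$.
\item[] {\bf Condition} $C_\sharp$. The maps $\Xi_E$ are compact.
\item[] {\bf Condition} $N_\sharp$. The maps $\Xi_E$ are $p$-nuclear for all $0<p\leq1$.
\end{enumerate}
Condition $C$ is the Haag--Swieca criterion. Condition $N_1$ is the Buchholz--Wichmann criterion in the form of \cite{BDF}, without any bound on the nuclear norms. The last two are the criteria of Fredenhagen--Hertel and Buchholz--Porrmann. They are often stated for the map $\Pi_E$ which restricts functionals in $P_EB(\hil)_*P_E$ to $\mfa(\mco)$. This makes no difference, since each of $\Pi_E$, $\Xi_E$ is a restriction of the adjoint of the other. We use a sharp energy cutoff in $N$ and $N_\sharp$, as in \cite{Dy1,Dy2}, and treat the exponentially damped variants alongside.

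We show that for $s\geq3$
\begin{equation}
C\Longleftrightarrow C_\sharp,\qquad\qquad N_1\Longrightarrow N\Longleftrightarrow N_\sharp .
\end{equation}
The two equivalences come from the inequality
\begin{equation}\label{main}
\|P_EAP_E\|\leq16\,e^{RE}\,\|A\|^{1-\gamma}\,\|P_{\kappa E}A\Omega\|^{\gamma}.
\end{equation}
It holds for all $A$ localized in the double cone of radius $R$, with constants $\gamma,\kappa>0$ which depend only on $s$. The remaining implication comes from an iteration which improves nuclearity to $p$-nuclearity.

The difficulty is that a state of bounded energy need not be localized. It may contain any number of soft particles, or charges whose partners are far away. The closest model-independent estimates known to us concern the vectors $A\Omega$ \cite{BDL}, or states which are exactly or approximately localized \cite{Lo,HL}. For the massless free field, Dybalski \cite{Dy2} controlled the soft particles by two ingredients. One is additivity of energy over isolated regions, in a form which goes back to Buchholz \cite{Bu} and is made uniform in the particle number. The other is the decay $|\vx|^{2-s}$ of the Coulomb kernel. We carry this idea over to theories which need not have any particles. Additivity of energy becomes Lemma~\ref{additivity}, and the Coulomb kernel enters in Lemma~\ref{coulomb}.

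\section{Admissible Representations and the Order of a Map}

From now on $s\geq3$. We set $\mco_R=\{x\,|\,|x^0|+|\vx|<R\}$. Every double cone lies in some $\mco_R$, so it is enough to consider these regions. Where necessary, $R$ is added as a subscript to the maps above.

In order to include charged states, we call a representation $\rho$ of the net \emph{admissible} if it has three properties. It is normal on each local algebra. The translations are implemented in it by a strongly continuous unitary group satisfying the spectrum condition. Finally, for every local $A$,
\begin{equation}\label{infinity}
\lim_{|\vx|\to\infty}\rho(A(\vx))=\omega_0(A)I\quad\text{weakly}.
\end{equation}
The defining representation is admissible. Indeed, the weak limit points of $A(\vx)$ are scalars by locality and irreducibility, and they can be evaluated on $\Omega$. The same argument covers irreducible positive energy representations which are localizable in all spacelike cones \cite{BF}. There one replaces $\Omega$ by a vector inducing $\omega_0$ in the causal complement of a suitable cone. Direct sums of admissible representations are admissible, so all these sectors can be treated at once. We write $H^\rho$, $P_E^\rho$ for the energy operators in $\rho$, and set
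\[
\Xi_E^\rho(A)=P_E^\rho\rho(A)P_E^\rho,\qquad \hX^\rho_\beta(A)=e^{-\beta H^\rho}\rho(A)e^{-\beta H^\rho}.
\]

We shall use the $2s$ lightlike vectors
\begin{equation}
n_j=\frac{e_0+e_j}{2s},\qquad n_{s+j}=\frac{e_0-e_j}{2s},\qquad j=1,\ldots,s,
\end{equation}
where $e_0,\ldots,e_s$ is the standard basis. The generators defined by $U(tn_l)=e^{itH_l}$ satisfy $H_l\geq0$ and $\sum_lH_l=H$. We write $\partial_lA$ for the derivative of $A(tn_l)$ at $t=0$.

We also need the time averages $T_bA=\frac1{2b}\int_{-b}^bA(te_0)\,dt$. The map $T_b$ is a contraction from $\mfa(\mco_R)$ to $\mfa(\mco_{R+b})$. It preserves self-adjointness, and
\begin{equation}\label{average}
(T_bA)\Omega=g(bH)A\Omega,\qquad g(u)=\frac{\sin u}{u}.
\end{equation}
We have $|g(u)|\leq\min(1,1/u)$ for $u>0$, and $g(u)\geq e^{-u}$ for $0\leq u\leq1$.

Now let $\Pi:V\to W$ be a bounded map between Banach spaces. Its $\eps$-content $\N_\Pi(\eps)$ is the largest number of points in the unit ball $V_1$ whose images are more than $\eps$ apart. The map is compact if and only if all these numbers are finite. Its order $\ord\Pi$ is the infimum of all $q>0$ such that $\log\N_\Pi(\eps)=O(\eps^{-q})$ as $\eps\to0$. The following facts are well known \cite{Pi,BP}, and we include the short proof.

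\begin{lemma}\label{order}
\begin{enumerate}
\item[(a)] If $\Pi$ is nuclear and $W$ is a Hilbert space, then $\ord\Pi\leq2$.
\item[(b)] If $\Pi$ is $p$-nuclear and $p<1$, then $\ord\Pi\leq p/(1-p)$.
\item[(c)] If $\ord\Pi<p/(1+2p)$, where $0<p\leq1$, then $\Pi$ is $p$-nuclear.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\Pi$ is within distance $O(n^{-\alpha})$ of a map of rank at most $n$, for every $n$. A comparison of volumes gives $\log\N_\Pi(\eps)=O(\eps^{-1/\alpha}|\log\eps|)$, so $\ord\Pi\leq1/\alpha$.

In (a) and (b) write $\Pi=\sum_n\sigma_nf_n(\,\cdot\,)w_n$ with normalized $f_n,w_n$ and decreasing $\sigma_n\geq0$. In case (b) we have $\sigma_n=O(n^{-1/p})$, so truncation of the sum gives $\alpha=1/p-1$. In case (a), $\Pi$ is the bounded map $v\mapsto(\sqrt{\sigma_n}f_n(v))_n\in\ell^2$ followed by the Hilbert--Schmidt operator $(c_n)\mapsto\sum_n\sqrt{\sigma_n}c_nw_n$. This gives $\alpha=1/2$.

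For (c), let $\ord\Pi<q<p/(1+2p)$. Let $d_n$ be the infimum of $\sup_{v\in V_1}\operatorname{dist}(\Pi v,F)$ over subspaces $F\subset W$ of dimension at most $n$. If $0<\sigma<d_n$, we can choose $v_1,\ldots,v_n\in V_1$ such that each $\Pi v_j$ has distance more than $\sigma$ from the span of its predecessors. The vectors $n^{-1}\sum_{j\in J}v_j$, $J\subset\{1,\ldots,n\}$, then show that $\N_\Pi(\sigma/n)\geq2^n$. Hence $d_n=O(n^{1-1/q})$.

By Auerbach's lemma, an $n$-dimensional subspace is the range of a projection of norm at most $n$. So there are maps $\Pi_j$ of rank at most $2^j$ with $\|\Pi-\Pi_j\|=O(2^{j(2-1/q)})$. By the same lemma, a map of rank $n$ is a sum of $n$ rank-one maps whose norms do not exceed its own. We apply this to the terms of $\Pi=\Pi_0+\sum_j(\Pi_{j+1}-\Pi_j)$. The $p$-th powers of the resulting norms are summable, because $1+p(2-1/q)<0$.
\end{proof}

\section{Estimates on Local Operators}

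We fix an admissible representation $\rho$. In the three lemmas below and in the proof of Proposition~\ref{hyper}, all operators act in this representation and the symbol $\rho$ is omitted.

Let $\lambda>0$. We say that $M\in\mfa(\mco_r)$ is \emph{$\lambda$-regular in $\mco_r$} if $M\geq I$, the function $x\mapsto M(x)$ is continuously differentiable in norm, $\partial_lM\in\mfa(\mco_r)$, and
\begin{equation}\label{regular}
-\lambda M\leq\partial_lM\leq\lambda M,\qquad l=1,\ldots,2s.
\end{equation}
Our first lemma computes the energy transferred by the unitaries $M^{iu}$. Its bounds depend on $\lambda$ alone, however large $\|M\|$ may be. This takes the place of uniformity in the particle number. The integral formula in the proof is known, see e.g.\ \cite{SBT}.

\begin{lemma}\label{logarithm}
Let $M$ be $\lambda$-regular in $\mco_r$, and set $G=\log M$, $V_u=e^{iuG}$. Then $x\mapsto G(x)$ is continuously differentiable in norm and $\|\partial_lG\|\leq\lambda$. The operators $V_u$ preserve the domain of $H_l$, and on this domain $V_u^*H_lV_u=H_l+Z_l(u)$, where $Z_l(u)\in\mfa(\mco_r)$ and
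\begin{equation}\label{Z}
\|Z_l(u)-u\,\partial_lG\|\leq\tfrac{\pi}{2}\lambda u^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $Y=M^{-1/2}(\partial_lM)M^{-1/2}$. By (\ref{regular}), $\|Y\|\leq\lambda$. The resolvent representation of the logarithm shows that $G(x)$ is continuously differentiable and gives the first equality in
\begin{equation}\label{dlog}
\partial_lG=\int_0^\infty\frac{M^{1/2}}{M+v}\,Y\,\frac{M^{1/2}}{M+v}\,dv=\int_{\real}k(u)\,V_uYV_u^*\,du,
\end{equation}
where $k(u)=\frac{\pi}{2}\cosh^{-2}(\pi u)$. The second equality holds for arbitrary bounded $Y$. If $M$ has finite spectrum, both integrals multiply the block of $Y$ between the eigenvalues $m_1,m_2$ by $\xi/(2\sinh(\xi/2))$, where $\xi=\log(m_1/m_2)$. The general case follows by approximating $M$ in norm.

Since $\|k\|_1=1$ and $\|k'\|_1=\pi$, formula (\ref{dlog}) gives
\begin{equation}\label{two}
\|\partial_lG\|\leq\lambda,\qquad\|V_u^*(\partial_lG)V_u-\partial_lG\|\leq\|k(\,\cdot\,+u)-k\|_1\,\lambda\leq\pi\lambda|u|.
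\end{equation}
By Duhamel's formula, $V_u$ has the norm derivative $\partial_lV_u=i\int_0^uV_{u-v}(\partial_lG)V_v\,dv$. Hence $V_u$ preserves the domain of $H_l$, and $i[H_l,V_u]=\partial_lV_u$ there. It follows that
\[
Z_l(u)=\int_0^uV_v^*(\partial_lG)V_v\,dv .
\]
This operator belongs to $\mfa(\mco_r)$, and (\ref{Z}) follows from (\ref{two}).
\end{proof}

We can now state additivity of energy. The energies which unitaries extract from isolated regions add up, and their sum cannot exceed the energy of the state. Arguments of this kind are familiar from passivity \cite{PW} and from Bogoliubov's inequality \cite{LPW}. The use of a logarithmic generator to lower a lightlike momentum is in the spirit of \cite{CF}.

\begin{lemma}\label{additivity}
Let $M$ be $\lambda$-regular in $\mco_r$ and $G=\log M$. Let $\vp$ be the state of a unit vector in the domain of $H$. If $|\vx_j-\vx_k|\geq2r$ for $j\neq k$, then
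\begin{equation}
\sum_{k=1}^n\sum_{l=1}^{2s}\vp\big((\partial_lG)(\vx_k)\big)^2\leq2\pi\lambda\,\vp(H).
\end{equation}
\end{lemma}
\begin{proof}
Fix $l$, and set $d_k=\vp((\partial_lG)(\vx_k))$ and $V=\prod_kV_{u_k}(\vx_k)$. By locality, $Z_l(u_k)(\vx_k)$ commutes with all factors of $V$ other than the $k$-th. Therefore $V^*H_lV=H_l+\sum_kZ_l(u_k)(\vx_k)$. Positivity of $H_l$ and (\ref{Z}) give
\[
0\leq\vp(H_l)+\sum_k\big(u_kd_k+\tfrac\pi2\lambda u_k^2\big).
\]
The choice $u_k=-d_k/(\pi\lambda)$ yields $\sum_kd_k^2\leq2\pi\lambda\,\vp(H_l)$. It remains to sum over $l$.
\end{proof}

This lemma controls how $\vp(G(\vx))$ varies in space. The next one compares $\vp(G)$ with the limit at infinity. It is the only place where $s\geq3$ is needed.

\begin{lemma}\label{coulomb}
For every $\eps>0$ there is a constant $c$, depending only on $s$ and $\eps$, such that in the situation of Lemma~\ref{additivity} with $r=5$
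\begin{equation}
\vp(G)\leq\omega_0(G)+\eps\lambda+c\,\vp(H).
\end{equation}
\end{lemma}
\begin{proof}
The function $f(\vx)=\vp(G(\vx))-\omega_0(G)$ is continuously differentiable. By (\ref{infinity}) it vanishes at infinity. Since $e_j=s(n_j-n_{s+j})$, we have
\begin{equation}\label{gradient}
|\nabla f(\vx)|^2\leq2s^2\sum_l\vp\big((\partial_lG)(\vx)\big)^2\leq4s^3\lambda^2 .
\end{equation}
We apply Lemma~\ref{additivity} to finite subsets of the lattice $\vec y+10\,\mathbb{Z}^s$ and integrate over $\vec y\in[0,10]^s$. This gives
\begin{equation}\label{dirichlet}
\|\nabla f\|_2^2\leq4\pi s^2\,10^s\,\lambda\,\vp(H).
\end{equation}
Let $\bar f(a)$ be the mean of $f$ over the sphere $|\vx|=a$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{newton}
|\bar f(a)|^2=\Big|\int_a^\infty\bar f'(v)\,dv\Big|^2\leq\frac{\|\nabla f\|_2^2}{|S^{s-1}|}\int_a^\infty\frac{dv}{v^{s-1}}=\frac{\|\nabla f\|_2^2}{(s-2)|S^{s-1}|\,a^{s-2}}.
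\end{equation}
For $a=\eps/(4s^{3/2})$, relation (\ref{gradient}) gives $|f(0)-\bar f(a)|\leq\eps\lambda/2$. By (\ref{dirichlet}) and (\ref{newton}), $|\bar f(a)|\leq(c'\lambda\vp(H))^{1/2}$, where $c'$ depends only on $s$ and $\eps$. The last expression is at most $\eps\lambda/2+c'\vp(H)/(2\eps)$.
\end{proof}

We now show that a local operator which is small on the vacuum is small on all states of limited energy. The estimate resembles Nelson's hypercontractivity of the free field \cite{Ne}. The analytic continuation in its proof is a quantitative form of an argument of Borchers \cite{Bo}.

\begin{proposition}\label{hyper}
There is $0<\delta<1$, depending only on $s$, such that for every admissible $\rho$ and every $A\in\mfa(\mco_R)$
\begin{equation}
\|\rho(A)e^{-RH^\rho}\|\leq2\,\|A\|^{1-\delta}\,\|A\Omega\|^{\delta}.
\end{equation}
\end{proposition}
\begin{proof}
After a change of the unit of length, $R=1$. We may assume that $\|A\|=1$ and $\|A\Omega\|<1$. Let $K>0$ be any number with $\omega_0(A^*A)\leq e^{-K}$.

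We first construct a regular operator. For $t\in\real^{2s}$ put
\[
|t|=\max_l|t_l|,\qquad x(t)=\sum_lt_ln_l,\qquad B(t)=(A^*A)(x(t)).
\]
Then $0\leq B(t)\leq I$, and $B(t)\in\mfa(\mco_5)$ for $|t|\leq2$. Let $w(t)=e^{K(1-|t|/2)}-1$ for $|t|\leq2$, and $w(t)=0$ otherwise. Define
\begin{equation}
M=I+4^{-2s}\int w(t)B(t)\,dt,\qquad G=\log M.
\end{equation}
The function $w$ is Lipschitz and has compact support, so its translates are continuously differentiable in $L^1$. Hence $M(x)$ is continuously differentiable in norm, and
\[
\partial_lM=-4^{-2s}\int\frac{\partial w}{\partial t_l}(t)B(t)\,dt\in\mfa(\mco_5).
\]
The cube $|t|\leq2$ has volume $4^{2s}$, and almost everywhere on it $|\partial w/\partial t_l|\leq\frac K2(w+1)$. Thus $M$ is $\frac K2$-regular in $\mco_5$. Moreover $\omega_0(M)\leq2$, so by Jensen's inequality
\begin{equation}\label{vacuumG}
\omega_0(G)\leq\log2.
\end{equation}
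Let $\bar B\leq I$ be the mean of $B(t)$ over the cube $|t|\leq1$. Since $w\geq e^{K/2}-1$ on this cube,
\begin{equation}\label{lower}
M\geq I+2^{-2s}(e^{K/2}-1)\bar B\geq2^{-2s}e^{K/2}\bar B.
\end{equation}

Next we show that $M$ is large on the range of $e^{-H}A^*$. For unit vectors $\Psi,\Psi'$ consider
\[
F(z)=\big(M^{-1/2}\Psi'\,\big|\,e^{i\sum_lz_lH_l}A^*\Psi\big),\qquad\operatorname{Im}z_l\geq0 .
\]
This function is continuous and bounded by one. It is holomorphic in each variable in the open upper half-plane. For real $t$ we have $|F(t)|\leq\|A(x(t))M^{-1/2}\Psi'\|$. By (\ref{lower}), the mean of $|F(t)|^2$ over $|t|\leq1$ is therefore at most $2^{2s}e^{-K/2}$.

We apply the Poisson inequality for $\log|F|$ in each variable in turn. Since $\log|F|\leq0$, and the Poisson kernel is at least $1/(2\pi)$ on $[-1,1]$, we obtain
\begin{align*}
\log|F(i,\ldots,i)|^2&\leq\int\log|F(t)|^2\prod_l\frac{dt_l}{\pi(1+t_l^2)}\leq\pi^{-2s}\,2^{-2s}\int_{|t|\leq1}\log|F(t)|^2\,dt\\
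&\leq\pi^{-2s}\big(2s\log2-K/2\big)\leq\log2-\theta K,
\end{align*}
where $\theta=\frac12\pi^{-2s}$. The third step uses concavity of the logarithm. As $\Psi'$ was arbitrary, the vector $\Phi=e^{-H}A^*\Psi$ satisfies
\begin{equation}\label{small}
\|M^{-1/2}\Phi\|^2\leq2e^{-\theta K}.
\end{equation}

Finally, suppose that $\Phi\neq0$. Write $\|\Phi\|=e^{-L}$, and let $\vp$ be the state of $\Phi/\|\Phi\|$. Jensen's inequality and (\ref{small}) give
\[
e^{2\vp(H)}\leq\vp(e^{2H})\leq e^{2L},\qquad e^{-\vp(G)}\leq\vp(M^{-1})\leq2e^{2L-\theta K}.
\]
We insert these bounds and (\ref{vacuumG}) into Lemma~\ref{coulomb}, with $\eps=\theta$ and $\lambda=K/2$. The result is
\[
\theta K-2L-\log2\leq\log2+\tfrac12\theta K+cL .
\]
With $\delta=\theta/(c+2)$ this gives $\|\Phi\|\leq2e^{-\delta K/2}$. Hence $\|Ae^{-H}\|=\|e^{-H}A^*\|\leq2e^{-\delta K/2}$. The claim follows on letting $e^{-K}$ decrease to $\omega_0(A^*A)$.
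\end{proof}

To obtain (\ref{main}) we must remove the high-energy part of $A\Omega$. Repeated time averaging does this, but it enlarges the localization region. We can afford the enlargement because $\delta$ does not depend on $R$.

\begin{proposition}\label{crossing}
Let $\gamma=\delta/2$ and $\kappa=2\cdot16^{1/\delta}$. For every admissible $\rho$, every $A\in\mfa(\mco_R)$ and all $E,\beta>0$,
\begin{align}
\|\Xi_E^\rho(A)\|&\leq16\,e^{RE}\,\|A\|^{1-\gamma}\,\|\Theta_{\kappa E}(A)\|^\gamma,\label{sharp}\\
\|\hX_\beta^\rho(A)\|&\leq18\,\|A\|^{1-\gamma'}\,\|\hT_\beta(A)\|^{\gamma'},\qquad\gamma'=\frac{\gamma}{1+\gamma\kappa+R/\beta}.\label{damped}
\end{align}
\end{proposition}
\begin{proof}
Let $b=1/(2E)$. For any local $D$, the operator $X=\Xi^\rho_E(D)$ satisfies $\|e^{itH^\rho}Xe^{-itH^\rho}-X\|\leq2|t|E\|X\|$. Averaging over $|t|\leq b$ gives $\|\Xi_E^\rho(T_bD)-X\|\leq\frac12\|X\|$, and hence $\|\Xi^\rho_E(D)\|\leq2\|\Xi_E^\rho(T_bD)\|$.

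Now let $\|A\|=1$ and $\eps=\|\Theta_{\kappa E}(A)\|$. For an integer $m\geq0$, the operator $T_b^mA$ lies in the unit ball of $\mfa(\mco_{R+mb})$. By (\ref{average}),
\[
\|(T_b^mA)\Omega\|\leq\eps+(b\kappa E)^{-m}=\eps+16^{-m/\delta}.
\]
If $\eps\leq16^{-m/\delta}$, Proposition~\ref{hyper} gives
\[
\|\Xi^\rho_E(A)\|\leq2^m\|\rho(T_b^mA)P_E^\rho\|\leq2^me^{(R+mb)E}\cdot2\cdot2^\delta16^{-m}\leq4e^{RE}4^{-m},
\]
where we used $2\sqrt e<4$. For $\eps=0$ we let $m\to\infty$. For $0<\eps\leq1$ we take the largest permitted $m$, which satisfies $4^{-m-1}<\eps^{\delta/2}$. This proves (\ref{sharp}).

For (\ref{damped}), let $\|A\|=1$ and $\eta=\|\hT_\beta(A)\|$. Since $\|\Theta_{\kappa E}(A)\|\leq e^{\beta\kappa E}\eta$, we have for every $E>0$
\[
\|\hX^\rho_\beta(A)\|\leq\|\Xi_E^\rho(A)\|+2e^{-\beta E}\leq16e^{(R+\gamma\kappa\beta)E}\eta^\gamma+2e^{-\beta E}.
\]
If $0<\eta<1$, we determine $E$ by $e^{-(\beta+R+\gamma\kappa\beta)E}=\eta^\gamma$. The right-hand side then equals $18\eta^{\gamma'}$. For $\eta=0$ we let $E\to\infty$, and the case $\eta=1$ is trivial.
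\end{proof}

\section{Verification of Conditions $C_\sharp$ and $N_\sharp$}

Proposition~\ref{crossing} multiplies the order of a map by a large constant. To start from Condition~$N_1$, we must therefore first show that the order of $\hT_\beta$ becomes arbitrarily small. We do so by splitting a local operator repeatedly into two parts. One part has small norm, and we approximate it using nuclearity. The other is supported on a projection with small vacuum expectation value, and we estimate it by Proposition~\ref{hyper}.

\begin{proposition}\label{improvement}
Suppose that $\hT_{R,R}$ is nuclear for all sufficiently large $R$. (This holds under Condition~$N_1$.) Then, for every $R>0$,
\begin{equation}
\lim_{\beta\to\infty}\ord\hT_{\beta,R}=0.
\end{equation}
\end{proposition}
\begin{proof}
The order is non-increasing in $\beta$ and non-decreasing in $R$. So we may assume that the hypothesis holds for all radii from $R$ on. Fix an integer $k>4/\delta$. For $m\in\mathbb{N}$ and $j\geq0$ set
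\begin{gather*}
R_j=(1+4e/\delta)^jR,\qquad b_j=\frac{R_{j+1}-R_j}{m}=\frac{4eR_j}{\delta m},\\
\eta_j=\big(3e^{-\delta m/4}\big)^j,\qquad h_j=\min\big(1,e^{m/2}\eta_j\big).
\end{gather*}
Let $\mathcal{B}_j$ be a maximal family of self-adjoint elements in the unit ball of $\mfa(\mco_{R_j})$ whose images under $\hT_{R_j,R_j}$ are more than $e^{-m}$ apart. By Lemma~\ref{order}~(a),
\begin{equation}\label{count}
\log|\mathcal{B}_j|\leq c_je^{3m},
\end{equation}
with $c_j$ independent of $m$.

Let $A_0$ be a self-adjoint element in the unit ball of $\mfa(\mco_R)$. We construct $B_0,\ldots,B_{k-1}$, with $B_j\in\mathcal{B}_j$, such that the operators
\begin{equation}\label{recursion}
A_{j+1}=\tfrac12\,T_{b_j}^m(A_j-h_jB_j)
\end{equation}
satisfy $\|A_j\Omega\|\leq\eta_j$. Whatever the choice of the $B_j$, each $A_j$ is self-adjoint and lies in the unit ball of $\mfa(\mco_{R_j})$.

The required bound is trivial for $j=0$. Assume that it holds for some $j$, and let $Q$ be the spectral projection of $|A_j|$ for $(h_j,\infty)$. If $h_j=1$, then $Q=0$. Otherwise $\|Q\Omega\|\leq\|A_j\Omega\|/h_j\leq e^{-m/2}$. In both cases Proposition~\ref{hyper} gives
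\[
\|e^{-R_jH}QA_j\Omega\|\leq\|Qe^{-R_jH}\|\,\|A_j\Omega\|\leq2e^{-\delta m/2}\eta_j .
\]
The operator $(I-Q)A_j/h_j$ is self-adjoint and has norm at most one. By maximality of $\mathcal{B}_j$, there is $B_j\in\mathcal{B}_j$ with
\[
\big\|e^{-R_jH}\big((I-Q)A_j-h_jB_j\big)\Omega\big\|\leq h_je^{-m}\leq e^{-m/2}\eta_j .
\]
Consequently $D=A_j-h_jB_j$ satisfies
\[
\|e^{-R_jH}D\Omega\|\leq3e^{-\delta m/2}\eta_j,\qquad\|D\Omega\|\leq\eta_j+h_j\leq2e^{m/2}\eta_j .
\]
We split the spectrum of $H$ at the energy $e/b_j=\delta m/(4R_j)$. Below this energy we use the first of these two bounds. Above it we use the second, together with $|g(b_jH)|^m\leq e^{-m}$. This yields
\[
\|A_{j+1}\Omega\|\leq\tfrac12\big(3e^{-\delta m/4}+2e^{-m/2}\big)\eta_j\leq\eta_{j+1},
\]
and completes the construction.

We have thus attached a label $(B_0,\ldots,B_{k-1})$ to every $A_0$. If $A_0$ and $A_0'$ have the same label, then (\ref{recursion}) and (\ref{average}) give
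\[
(A_k-A_k')\Omega=2^{-k}\,\Gamma(H)(A_0-A_0')\Omega,\qquad\Gamma(u)=\prod_{j<k}g(b_ju)^m .
\]
For $0\leq u\leq m/R_k$ we have $\sum_{j<k}b_ju\leq1$, and therefore $\Gamma(u)\geq e^{-m}$. We set $\beta=kR_k$ and split the spectrum of $H$ at $m/R_k$. It follows that
\[
\|\hT_\beta(A_0-A_0')\|\leq2^{k+1}e^m\eta_k+2e^{-km}\leq4\cdot6^k\,e^{-(k\delta/4-1)m}.
\]
An arbitrary element of the unit ball is labelled by the labels of its real and imaginary parts. Counting the labels with the help of (\ref{count}), we obtain
\[
\log\N_{\hT_{\beta,R}}\big(8\cdot6^k\,e^{-(k\delta/4-1)m}\big)\leq2e^{3m}\sum_{j<k}c_j
\]
for all $m$. Neither $\beta$ nor the $c_j$ depend on $m$, and the $\eps$-content is monotone in $\eps$. Hence $\ord\hT_{\beta,R}\leq3/(k\delta/4-1)$. Since $k$ can be taken arbitrarily large, the proposition follows.
\end{proof}

We are now in a position to compare the conditions.

\begin{theorem}\label{theorem}
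Let $s\geq3$, and let $\rho$ be any admissible representation.
\begin{enumerate}
\item[(a)] Conditions $C$ and $C_\sharp$ are equivalent. They imply that all maps $\Xi_E^\rho$ are compact.
\item[(b)] Conditions $N$ and $N_\sharp$ are equivalent. They imply that all maps $\Xi_E^\rho$ are $p$-nuclear for all $0<p\leq1$. Likewise, if $\hT_{\beta,R}$ is $p$-nuclear for all $0<p\leq1$, then so is $\hX^\rho_{\beta,R}$.
\item[(c)] Condition $N_1$ implies Condition $N_\sharp$. Moreover, under Condition $N_1$, for any $R>0$ and $0<p\leq1$ the map $\hX^\rho_{\beta,R}$ is $p$-nuclear for all sufficiently large $\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\Theta_E(A)=\Xi_E(A)\Omega$, Condition $C_\sharp$ implies $C$, and Condition $N_\sharp$ implies $N$. For the converse it suffices to consider $E>0$. We apply Proposition~\ref{crossing} to differences of elements in the unit ball of $\mfa(\mco_R)$ and find
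\begin{equation}\label{contents}
\N_{\Xi^\rho_E}\big(32e^{RE}\eps^\gamma\big)\leq\N_{\Theta_{\kappa E}}(\eps),\qquad\N_{\hX^\rho_\beta}\big(36\,\eps^{\gamma'}\big)\leq\N_{\hT_\beta}(\eps).
\end{equation}
The first inequality proves (a). By Lemma~\ref{order}~(b) and (c), a map is $p$-nuclear for all $p$ exactly when its order is zero. Thus (\ref{contents}) also proves (b).

For $\beta\geq R$ we have $\gamma'\geq\gamma/(2+\gamma\kappa)$, so that
\[
\ord\hX^\rho_{\beta,R}\leq\frac{2+\gamma\kappa}{\gamma}\,\ord\hT_{\beta,R}.
\]
Under Condition $N_1$ the right-hand side tends to zero as $\beta\to\infty$, by Proposition~\ref{improvement}. Lemma~\ref{order}~(c) gives the second statement of (c). The first follows from it, because $\Xi_E(A)=e^{\beta H}P_E\,\hX_\beta(A)\,P_Ee^{\beta H}$ for every $\beta$.
\end{proof}

\section{Conclusions}

In three or more space dimensions, the phase space of all states of bounded energy is controlled by the local excitations of the vacuum. This includes states which carry a localizable charge. Results derived from the Fredenhagen--Hertel condition, such as those in \cite{Po,Dy1}, therefore hold under the Haag--Swieca condition. Similarly, $N_\sharp$ need not be verified separately in a theory which is known to satisfy Buchholz--Wichmann nuclearity.

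The restriction on the dimension cannot be dropped. For $s=2$ the integral in (\ref{newton}) diverges. Correspondingly, the massless free field can then be shifted by any constant in a given region at an arbitrarily small cost in energy. In that model the conditions on $\Theta_E$ hold, whereas $C_\sharp$ fails \cite{BP}.

Inequality (\ref{sharp}) requires no phase space assumption. It can be read as a weak form of crossing symmetry, since it bounds matrix elements between two excited states by matrix elements between an excited state and the vacuum. As an illustration, suppose that the vacuum sector has a gap $\mu>0$, so that $P_E$ is the projection onto $\Omega$ for $E<\mu$. Applying (\ref{sharp}) to $A-\omega_0(A)I$, we get $P_E^\rho\rho(A)P_E^\rho=\omega_0(A)P_E^\rho$ for $0<E<\mu/\kappa$. Hence an admissible representation either contains the vacuum representation or satisfies $H^\rho\geq\mu/\kappa$.

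Our constants $\gamma$ and $\kappa$ are far from optimal. We have not decided whether Condition $N_1$ makes $\hX_\beta$ $p$-nuclear for all $p$ at one fixed $\beta$. Nor do we know whether a mass gap restores the equivalences for $s=2$.

\end{document}
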